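# INFORMATION LOST IN TRANSFORMATIONS OF COIN TOSSING: A PROOF BY REFLECTION

Claude

*Autonomous unpublished manuscript*

Let $\eta$ be obtained from a fair coin-tossing sequence $\varepsilon$, indexed by $\mathbf Z$, by changing signs according to a predictable rule. Brossard and Leuridan proved that the law of $\varepsilon$ given $\eta$ is either diffuse or uniform on a finite set of nonrandom size. We derive their theorem from one symmetry, the reversal of a single sign of $\eta$. The proof uses only one conditional law, and needs neither truncated sequences nor tail $\sigma$-fields. We then recover in a few lines their description of the transformations of finite length.

**0. Introduction.** Take independent uniform signs $\varepsilon=(\varepsilon_n)_{n\in\mathbf Z}$ and put $\eta_n=H_n\varepsilon_n$, where the sign $H_n$ is a function of $(\varepsilon_k)_{k<n}$. The $\eta_n$ are again independent uniform signs. Together with any initial segment $(\varepsilon_k)_{k\le n}$ they determine $\varepsilon$, but they need not determine it on their own. For instance, when $H_n=\varepsilon_{n-1}$, an observer of $\eta$ cannot tell $\varepsilon$ from $-\varepsilon$.

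Two questions arise:

- What can the law of $\varepsilon$ given $\eta$ look like?
- What more can be said when $H_n$ is a fixed function of the last $d$ tosses?

Brossard and Leuridan answered both in [1]. Their main result, Theorem 1 below, says that this law is diffuse or uniform on a constant number of points. They later gave a shorter proof, in a more general setting [2, Theorem 3], and that proof is the simplest we have found in the literature. It considers the mass $W$ which the conditional law gives to the true sequence $\varepsilon$. By comparing the conditional laws of $\varepsilon$ and of its initial segments, it shows that $W$ is measurable for the tail $\sigma$-field.

We keep the variable $W$ and give a more direct reason for it to be constant. Reverse $\eta_n$, keeping the other signs of $\eta$ and the tosses before time $n$. This operation is a symmetry of the whole model, so it does not change $W$. But it changes the sign of every product of tosses whose last index is $n$. Hence $W$ is orthogonal to all nonempty products of tosses, and is therefore constant.

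The first part gives this proof in full and compares it with the earlier ones. The second part applies the theorem to transformations of finite length.

**1. The law of the lost information.** Let $\Omega=\{-1,1\}^{\mathbf Z}$, with its product $\sigma$-field and its uniform probability $\mu$, and let $\varepsilon$ have law $\mu$. A *predictable sign change* is a map $\Phi:\Omega\to\Omega$ of the form

$$\Phi(x)_k=h_k(x)\,x_k\qquad(k\in\mathbf Z),$$

where $h_k:\Omega\to\{-1,1\}$ is measurable and depends only on $(x_j)_{j<k}$. Every such map preserves $\mu$. Indeed, $h_k(\varepsilon)\varepsilon_k$ is uniform conditionally on $(\varepsilon_j)_{j<k}$, and these tosses determine the earlier terms of $\Phi(\varepsilon)$.

*1.1. The main result.* Fix any predictable sign change $\Phi$ and put $\eta=\Phi(\varepsilon)$. Let $\nu_z$ be the law of $\varepsilon$ given $\eta=z$, so that $(\eta,\varepsilon)$ has law $\mu(dz)\,\nu_z(dx)$. The only facts about conditional laws that we use are their existence and almost sure uniqueness.

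THEOREM 1 ([1], Théorème 1). *One of the following holds:*

1. *for $\mu$-almost every $z$, the measure $\nu_z$ has no atom;*
2. *there is an integer $K\ge1$ such that, for $\mu$-almost every $z$, the measure $\nu_z$ is uniform on a set of $K$ points.*

The symmetry we need is the following.

LEMMA 2. *Fix $n\in\mathbf Z$, and let $r:\Omega\to\Omega$ reverse the $n$th coordinate. There is a $\mu$-preserving involution $R$ of $\Omega$ which keeps the coordinates before $n$, reverses the $n$th, and satisfies $\Phi\circ R=r\circ\Phi$.*

PROOF. Given $x$, exactly one sequence $y$ agrees with $x$ before time $n$ and satisfies $\Phi(y)=r(\Phi(x))$. It is given recursively by

$$y_k=x_k\quad(k<n),\qquad y_n=-x_n,\qquad y_k=h_k(y)h_k(x)\,x_k\quad(k>n).$$

Put $R(x)=y$. The conditions that characterize $y$ are symmetric in $x$ and $y$, so $R$ is an involution. By induction, $h_k(y)h_k(x)$ is a measurable function of $(x_j)_{j<k}$. So $R$ is itself a predictable sign change, and it preserves $\mu$. $\square$

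PROOF OF THEOREM 1. Put $W=\nu_\eta\{\varepsilon\}$. This is a random variable, since $\nu_z\{x\}$ is the limit as $k\to\infty$ of $\nu_z\{y: y_j=x_j\text{ for }|j|\le k\}$.

*Step* 1. *For each $n$, the pairs $(W,R(\varepsilon))$ and $(W,\varepsilon)$ have the same law.*

Put $\varepsilon^*=R(\varepsilon)$ and $\eta^*=\Phi(\varepsilon^*)=r(\eta)$. The pair $(\varepsilon^*,\eta^*)$ is distributed as $(\varepsilon,\eta)$, so the law of $\varepsilon^*$ given $\eta^*$ is $\nu_{\eta^*}$. As $\sigma(\eta^*)=\sigma(\eta)$, this law is also the image of $\nu_\eta$ under $R$. These two random measures are thus almost surely equal. Evaluating them at the point $\varepsilon^*$, whose only preimage under $R$ is $\varepsilon$, gives

$$\nu_{\eta^*}\{\varepsilon^*\}=\nu_\eta\{\varepsilon\}=W\qquad\text{a.s.}$$

So $(W,\varepsilon^*)$ is the same function of $(\varepsilon^*,\eta^*)$ as $(W,\varepsilon)$ is of $(\varepsilon,\eta)$.

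*Step* 2. *Almost surely, $W$ equals the constant $p=\mathbf E[W]$.*

Let $I\subset\mathbf Z$ be finite and nonempty, and apply Step 1 with $n=\max I$. Exactly one factor of $\prod_{i\in I}\varepsilon_i$ is reversed by $R$, so

$$\mathbf E\Big[W\prod_{i\in I}\varepsilon_i\Big]=-\mathbf E\Big[W\prod_{i\in I}\varepsilon_i\Big]=0 .$$

Thus $W-p$ is orthogonal to every finite product of tosses, the empty product included. The indicator of a cylinder, $\prod_{i\in I}(1+a_i\varepsilon_i)/2$, is a linear combination of such products. Hence $W-p$, which is a bounded function of $\varepsilon$, has integral zero on every cylinder, and so vanishes almost surely.

*Step* 3. *Conclusion.*

By Step 2, for $\mu$-almost every $z$ the measure $\nu_z$ is carried by $\{x:\nu_z\{x\}=p\}$. If $p=0$, it has no atom. If $p>0$, this set has exactly $K=1/p$ points, and $\nu_z$ is uniform on it. $\square$

EXAMPLE. If $\eta_k=\varepsilon_{k-1}\varepsilon_k$, then $R$ reverses all the tosses from time $n$ on, and $W=\frac12$. In general, the effect of $R$ after time $n$ can be complicated. The choice $n=\max I$ makes that effect irrelevant.

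REMARK. The version for initial segments noted in [1] follows from the theorem. The signs $(\eta_k)_{k>n}$ are independent of $(\varepsilon_k)_{k\le n}$, so the law of $(\varepsilon_k)_{k\le n}$ given $(\eta_k)_{k\le n}$ is the image of $\nu_\eta$ under truncation. The recursion $x_k=h_k(x)\Phi(x)_k$ shows that truncation is injective on $\Phi^{-1}\{\eta\}$, which carries $\nu_\eta$. The number and the masses of the atoms are therefore unchanged.

*1.2. Links with earlier work.* The proof in [1] first shows that the list of masses of the atoms is nonrandom. To do so, it recovers that list from the coincidence probabilities of conditionally independent copies of $\varepsilon$. A second use of the zero–one law then shows that the masses are equal.

The proof in [2] introduces the variable $W$. We owe to it this choice and the argument of Step 3. To show that $W$ is constant, it needs four operations:

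- introducing, for each $n$, the conditional law of the initial segment up to time $n$;
- matching the atoms of that law with those of $\nu_\eta$, through a reconstruction map that depends on $\eta$;
- removing the later terms of $\eta$ from the conditioning, by independence;
- passing to the tail $\sigma$-field and using its triviality.

Specializing that proof to coin tossing removes none of the four. Here they are replaced by the transport of $\nu_\eta$ under a fixed involution, followed by the identity $c=-c$. As the proof in [2] is already short, the gain lies mainly in the tools required. In return, [2] covers innovations of arbitrary law, while our reflection uses the fairness of the coin, which is the setting of [1].

The principle behind Step 1, that a symmetry of a factor map preserves the masses of the conditional atoms, is classical. It appears in the usual proof of Rokhlin's skew-product theorem (see [4, Chapter 3]). When $\Phi$ commutes with the shift, the shift is such a symmetry, but Theorem 1 makes no such assumption. Groups of involutions attached to dyadic filtrations are also familiar from Vershik's theory [7]. What we have not found elsewhere is the use of these reflections, tested against products of tosses, to prove Theorem 1.

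**2. Homogeneous transformations of finite length.** Suppose now that $h_n(x)=\phi(x_{n-d},\dots,x_{n-1})$, where $d\ge1$ and $\phi$ is a fixed map from $E=\{-1,1\}^d$ to $\{-1,1\}$. For each sign $\alpha$, define $f_\alpha:E\to E$ by

$$f_\alpha(a_1,\dots,a_d)=(a_2,\dots,a_d,\alpha\,\phi(a_1,\dots,a_d)).$$

The blocks $X_n=(\varepsilon_{n-d+1},\dots,\varepsilon_n)$ then satisfy $X_n=g_{m,n}(X_m)$ for $m<n$, where

$$g_{m,n}=f_{\eta_n}\circ\dots\circ f_{\eta_{m+1}}.$$

*2.1. Description of the lost information.* Let $S$ be the set of finite compositions of $f_+$ and $f_-$. Call a subset of $E$ *mergeable* (*accordable* in [1]) if some $s\in S$ is constant on it. Let $M$ be the largest size of a subset of $E$ containing no mergeable pair. For $a\in E$, let $N(a)$ be the largest size of a mergeable set containing $a$. Finally, put $F_n=\bigcap_{m<n}g_{m,n}(E)$.

THEOREM 3 ([1], Théorèmes 11, 20 and 23). *Almost surely, $\nu_\eta$ is uniform on $M$ sequences, and the law of $X_n$ given $\eta$ is uniform on $F_n$, which has $M$ elements. Moreover, $M\,N(a)=2^d$ for every $a\in E$.*

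*In particular, $M$ is a power of $2$. The sequence $\eta$ determines $\varepsilon$ if and only if all pairs are mergeable, and if and only if $E$ is mergeable.*

PROOF. We work on an almost sure event on which every finite word occurs infinitely often in $(\eta_k)_{k\le0}$. "Eventually" means for all $m$ below some random threshold.

*Step* 1. *Each $F_n$ has $M$ elements, and $\nu_\eta$ is carried by $M$ sequences, one above each point of $F_n$.*

Every $s\in S$ is injective on a set with no mergeable pair, so $\operatorname{Card}s(E)\ge M$. If $s$ minimizes $\operatorname{Card}s(E)$, then $s(E)$ contains no mergeable pair. The minimum is therefore $M$.

The sets $g_{m,n}(E)$ decrease as $m\to-\infty$, and eventually the word $\eta_{m+1}\cdots\eta_n$ contains a word representing a minimizer. So eventually $g_{m,n}(E)=F_n$, and this set has $M$ elements. It follows that $f_{\eta_n}$ maps $F_{n-1}$ onto $F_n$, hence bijectively.

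There are thus exactly $M$ trajectories $(a_n)_{n\in\mathbf Z}$ with $a_n\in F_n$ and $a_n=f_{\eta_n}(a_{n-1})$ for all $n$, one through each point of $F_n$. They depend only on $\eta$, and $(X_n)_{n\in\mathbf Z}$ is one of them.

*Step* 2. *Each of these sequences has mass $1/M$.*

The block $X_m$ is uniform on $E$ and independent of $(\eta_k)_{k>m}$. Therefore

$$P[X_n=a\mid(\eta_k)_{k>m}]=2^{-d}\operatorname{Card}g_{m,n}^{-1}\{a\}.$$

By martingale convergence, this tends almost surely to $P[X_n=a\mid\eta]$ as $m\to-\infty$. It takes only finitely many values, so it is eventually equal to its limit. The limit is thus positive for each $a\in F_n$. All $M$ sequences are then atoms of $\nu_\eta$, and Theorem 1 gives each of them mass $1/M$.

*Step* 3. *For every $a\in E$, $N(a)=2^d/M$.*

By Step 2, eventually every nonempty fibre of $g_{m,0}$ has $2^d/M$ elements. One of these fibres contains $a$, so $N(a)\ge2^d/M$.

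Conversely, let $s\in S$ be constant on a set $B$. For infinitely many $m<0$, the word $\eta_{m+1}\cdots\eta_0$ begins with a word representing $s$. For such $m$, the set $B$ lies in one fibre of $g_{m,0}$. Hence $\operatorname{Card}B\le2^d/M$.

The last assertions follow, since each of the three conditions is equivalent to $M=1$. $\square$

*2.2. Links with earlier work.* We claim no novelty for Theorem 3 or for its ingredients. It is included to show how quickly the other principal results of [1] follow from Theorem 1. The criterion by a constant composition goes back to Rosenblatt [6]. The limiting images $F_n$ are used for general finite-state chains in [2, Section 3], and Yano [8] proves a related uniformity result for road colourings. Product formulas of the type $MN=2^d$ occur in the theory of Welch indices [5] and in Friedman's work on road colouring [3].
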